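\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Solitary waves for the Vlasov-Poisson system]{Nonexistence and existence of multi-dimensional solitary waves for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Vlasov-Poisson system in dimension $n\geq2$ has spatially localized traveling waves (solitary BGK modes). We prove that there are none unless the background distribution of every species is isotropic in the frame of the wave. No symmetry, smallness or condition on the trapped particles is assumed. Conversely, we construct exponentially localized waves on isotropic backgrounds with Debye screening. In particular, a Maxwellian plasma carries a solitary wave of velocity $c$ if and only if $c=0$. The nonexistence proof treats each incoming beam as an irrotational flow and compares its kinetic energy with its excess mass. We also exclude moving waves that leave a wake, and moving waves in a uniform magnetic field of any strength.
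\end{abstract}
\maketitle

\section{Introduction}

A collisionless electrostatic plasma is governed by the Vlasov-Poisson system
\begin{equation}\label{VP}
\begin{cases}
\partial_tf_\alpha+u\cdot\nabla_xf_\alpha-\kappa_\alpha\nabla\phi\cdot\nabla_uf_\alpha=0, & (x,u\in\R^n,\ \alpha=1,\dots,N),\\
-\Delta\phi=\sum_\alpha q_\alpha\int_{\R^n}f_\alpha\,du+b(\phi).
\end{cases}
\end{equation}
Here $f_\alpha\geq0$ is the distribution function of a species with charge $q_\alpha\neq0$ and mass $m_\alpha>0$, $\kappa_\alpha=q_\alpha/m_\alpha$, and $\phi$ is the electric potential. The given function $b\in C^1(\R)$ accounts for any remaining charge. It is constant for fixed ions, equals $-e^\phi$ for Boltzmann electrons, and vanishes if all species are kinetic.

For $n=1$, Bernstein, Greene and Kruskal \cite{BGK} found that trapped particles can sustain exact nonlinear traveling waves. The solitary ones, known as electron and ion holes, move through a Maxwellian plasma over a range of speeds. See \cite{Hu} for the physics, \cite{STZ} for existence criteria, and \cite{LZ1,LZ2} for BGK waves as obstructions to Landau damping.

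The holes observed in space are localized in all directions, and it is a long-standing question whether they correspond to exact solutions; see the review \cite{Hu}. Such solutions have been constructed in the limit of an infinite magnetic field, where particles move along lines \cite{CP}. Without a magnetic field, Krasovsky, Matsumoto and Omura \cite{KMO} argued that a three-dimensional potential well traps too few particles. Ng and Bhattacharjee \cite{NB} excluded distributions that depend on the energy alone. They also computed spherical solutions at rest which depend on the angular momentum, but in their ansatz particles on nearly radial paths are non-Maxwellian arbitrarily far from the wave. These works restrict the form of the solution.

For the fluid model, Bae and Kawagoe \cite{BK} obtained a result without any ansatz: the Euler-Poisson system in two and three dimensions has no irrotational solitary waves in $L^1$.\footnote{We recall a later preprint on nonexistence in unmagnetized plasmas, possibly by the authors of \cite{STZ}, but have not been able to check its statement. It may overlap with the $L^1$ case of Theorem \ref{Thm1}. Nothing is taken from it.} We use their idea to answer the kinetic question, although neither trapped particles nor a spread of velocities is present in their setting.

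A wave of velocity $c$ is steady in the variables $x-ct$ (again written $x$) and $v=u-c$. We therefore study
\begin{equation}\label{VPS}
\begin{cases}
v\cdot\nabla_xf_\alpha-\kappa_\alpha\nabla\phi\cdot\nabla_vf_\alpha=0,\\
-\Delta\phi=\sum_\alpha q_\alpha\int_{\R^n}f_\alpha\,dv+b(\phi).
\end{cases}
\end{equation}
The backgrounds $F_\alpha\in C^1\cap L^1(\R^n)$ are written in the frame of the wave and are neutral, that is, $\sum_\alpha q_\alpha\int F_\alpha\,dv+b(0)=0$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, the conditions at infinity are
\begin{align}
&f_\alpha(x,v)-F_\alpha(v)\to0\quad\text{as }|x|\to\infty,\text{ locally uniformly in }v\neq0,\label{Far}\\
&|\nabla^j\phi(x)|\leq C\langle x\rangle^{-\beta-j},\quad j=0,1,2,\quad\text{for some }\beta>1/2.\label{Decay}
\end{align}
By a solution we mean $\phi\in C^2$ together with bounded Borel functions $f_\alpha\geq0$ that are constant along characteristics and satisfy the Poisson equation almost everywhere. A \emph{solitary wave} is a solution of \eqref{VPS}--\eqref{Decay} with $\phi\not\equiv0$.

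\begin{theorem}\label{Thm1}
Let $n\geq2$. If one of the $F_\alpha$ is not a function of $|v|$ alone, then there is no solitary wave. The same is true if \eqref{Far} is replaced by $f_\alpha-F_\alpha\in L^p(\R^{2n})$ for some $1\leq p<\infty$.
\end{theorem}

For the converse, call $\mu\in C^1(\R)$ a \emph{profile} if $\mu\geq0$, $\mu\not\equiv0$ on $(0,\infty)$, and $\mu,\mu'$ decay faster than any power at $+\infty$. Given profiles $\mu_\alpha$, put
\begin{equation}\label{R}
\cR(s):=b(s)+\sum_\alpha q_\alpha\int_{\R^n}\mu_\alpha\big(\tfrac12|u|^2+\kappa_\alpha s\big)\,du.
\end{equation}
Neutrality means $\cR(0)=0$, and Debye screening means $\cR'(0)<0$. Integration by parts shows that screening holds if $b'(0)\leq0$ and either $n\geq3$, or $n=2$ and some $\mu_\alpha(0)>0$.

\begin{theorem}\label{Thm2}
Let $n\geq2$ and $F_\alpha(v)=\mu_\alpha(|v|^2/2)$, where the $\mu_\alpha$ are profiles with $\cR(0)=0>\cR'(0)$. Then there are spherically symmetric solitary waves of arbitrarily small amplitude, with $f_\alpha\in C^1$ and $\phi$ exponentially decaying.
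\end{theorem}

A plasma that is Maxwellian in the laboratory has $F_\alpha=C_\alpha\exp(-|v+c|^2/2T_\alpha)$. Thus, when $b'(0)\leq0$, \emph{a Maxwellian plasma in dimension $n\geq2$ carries a solitary wave of velocity $c$ if and only if $c=0$}. A background with unequal temperatures in different directions carries none at any velocity.

\begin{remark}
Condition \eqref{Decay} is much weaker than $\phi\in L^1$. For $n=3$ it admits Coulomb tails, and $\beta>1/2$ is the range of powers with finite electric energy. Theorem \ref{Thm1} does not need fast particles, so $F_\alpha$ may be compactly supported. Its proof does not use the Poisson equation either, so it also holds for gravitational interaction.
\end{remark}

We describe the proof of Theorem \ref{Thm1}. In \cite{BK}, irrotationality ties the kinetic energy of a flow with far-field state $(1,w)$ to its excess mass. The identity can be written as
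\begin{equation}\label{Fluid}
\int_{\R^n}\rho|u-w|^2\,dx=|w|^2\int_{\R^n}(\rho-1)\,dx,
\end{equation}
and further identities, based on Bernoulli's law, show that the right side cannot be positive. A kinetic plasma is not an irrotational flow, but each \emph{beam} is one. By a beam we mean the particles that arrive with a common velocity $w$. They fill a Lagrangian submanifold of phase space, which is a possibly multivalued potential flow.

Suppose that all particles of a beam also leave with velocity $w$. Displace the incoming path of one of them in a direction $e$, and let $\eta(t)$ be the resulting variation of its position. Bernoulli's law gives
\begin{equation}\label{Key}
\partial_e\int_{\R}|v(t)-w|^2\,dt=-w\cdot\big(\eta(+\infty)-\eta(-\infty)\big).
\end{equation}
This is \eqref{Fluid} for a single particle, in differentiated form: the time delay plays the role of the excess mass. We show that an anisotropic background forces an open set of beams to leave with their incoming velocity. The delay is symplectically dual to the change in velocity, so the right side of \eqref{Key} vanishes. The kinetic energy is then constant across the beam, and it is zero because distant particles are nearly free. Section 2 carries this out.

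The waves of Theorem \ref{Thm2} are built in Section 3. They are one-dimensional holes bent into large spherical shells, which is how they avoid the obstruction in \cite{KMO}. In Section 4 we impose \eqref{Far} on incoming particles only, so that a wake is allowed, and we show that moving waves still do not exist on isotropic, nonincreasing backgrounds. Section 5 excludes moving waves in a uniform magnetic field.

Some questions are left open. We do not know whether the shells are stable, or what happens for $\beta\leq1/2$ without a magnetic field. In a magnetic field we treat neither wakes nor compactly supported backgrounds. Finally, our results concern exact waves and say nothing about the lifetime of approximate ones.

\section{Proof of Theorem \ref{Thm1}}

Fix a species, drop the index $\alpha$, and set $V=\kappa\phi$. Let $\Phi_tz=(x(t),v(t))$ be the flow of $\dot x=v$, $\dot v=-\nabla V(x)$. It is global and $C^1$, and it preserves Lebesgue measure and $H=\frac12|v|^2+V(x)$. Fix $C_0>0$ with $2|V|+|x||\nabla V|\leq C_0\langle x\rangle^{-\beta}$, and define
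\[
\U^\pm:=\{z: H(z)>0\text{ and }x(t)\text{ is unbounded for }\pm t\geq0\},\qquad\U:=\U^+\cap\U^-.
\]
A \emph{Jacobi field} is a solution of $\ddot\eta=-\nabla^2V(x(t))\eta$, and its data are $(\eta(0),\dot\eta(0))$. The first two lemmas belong to classical scattering theory (see \cite{He,DG}). We prove them in the Appendix.

\begin{lemma}\label{Lem1}
\textup{(i)} Suppose that $z=(x,v)$ satisfies $|x|\geq R\geq1$, $H\geq C_0R^{-\beta}$ and $\pm x\cdot v\geq0$. Then $z\in\U^\pm$, the limit $w^\pm(z)=\lim_{t\to\pm\infty}v(t)$ exists, $|w^\pm|^2=2H$, and for $\pm t\geq0$,
\[
|x(t)|^2\geq|x|^2+Ht^2,\qquad|v(t)-w^\pm|\leq CH^{-1/2}(|x|^2+Ht^2)^{-\beta/2}.
\]
\textup{(ii)} The sets $\U^\pm$ are open and invariant, contain $\{H\geq C_0\}$, and differ by a null set. On each compact subset of $\U^\pm$, $v(t)\to w^\pm$ uniformly, and there are $\delta,T>0$ such that $|x(t)|\geq\delta|t|$ and $\pm x(t)\cdot v(t)>0$ for $\pm t\geq T$.
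\end{lemma}

\begin{lemma}\label{Lem2}
Let $z\in\U^\pm$, and take all limits as $t\to\pm\infty$.

\textup{(i)} We have $w^\pm\in C^1(\U^\pm)$, and $dw^\pm(z)[\zeta(0),\dot\zeta(0)]=\lim\dot\zeta(t)$ for every Jacobi field $\zeta$.

\textup{(ii)} For $y\in\R^n$ there is a unique point $T^\pm_yz$ whose path $x_y$ satisfies $x_y(t)-x(t)\to y$. It lies in $\U^\pm$ and has the same value of $w^\pm$ as $z$. Moreover, $T^\pm_{y+y'}=T^\pm_yT^\pm_{y'}$ and $\Phi_tz=T^\pm_{tw^\pm(z)}z$.

\textup{(iii)} The map $y\mapsto T_y^\pm z$ is $C^1$. Its derivative in the direction $e$ is $X_e^\pm(T_y^\pm z)$, where
\[
X_e^\pm:=\big(\nabla_v(e\cdot w^\pm),\,-\nabla_x(e\cdot w^\pm)\big).
\]
The Jacobi field with data $X_e^\pm(z)$ satisfies $\eta(t)\to e$ and $\dot\eta(t)\to0$, locally uniformly in $(z,e)$.
\end{lemma}

The points $T_y^-z$, $y\in\R^n$, form the beam of $z$. Next we check that a particle displaced far across its beam stays far from the wave. This is where a transverse direction is needed.

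\begin{lemma}\label{Lem3}
Let $z\in\U^-$ and $w=w^-(z)$, and let $e,w$ be linearly independent. Then $d(s):=\inf_t|x_{se}(t)|\to\infty$ as $s\to\infty$. For large $s$ we have $T^-_{se}z\in\U$, and there is a time $t_s$ such that
\begin{equation}\label{FarEst}
|v_{se}(t)-w^\pm(T_{se}^-z)|\leq C\big(d(s)^2+H(t-t_s)^2\big)^{-\beta/2}\quad\text{for }\pm(t-t_s)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $d(s_j)<R$ along a sequence $s_j\to\infty$. We may assume $R\geq1$ and $H\geq C_0R^{-\beta}$. Let $z_j$ be the point at which the $j$-th trajectory first meets $|x|=R$, and let $t_j$ be the corresponding time. Then $z_j=T^-_{y_j}z$ with $y_j=s_je+t_jw$, so $|y_j|\to\infty$.

Let $x^j$ be the path starting at $z_j$. By Lemma \ref{Lem1}(i), $x^j(t)/t\to w$ as $t\to-\infty$, uniformly in $j$. Hence $\xi=x^j-x^1$ satisfies $|\ddot\xi|\leq C|t|^{-2-\beta}|\xi|$ for $t\leq-T$, with $C,T$ independent of $j$. Also $\xi\to y_j-y_1$ and $\dot\xi\to0$. Integrating twice and enlarging $T$, we get
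\[
\sup_{t\leq-T}|\xi-(y_j-y_1)|\leq\tfrac14\sup_{t\leq-T}|\xi|,
\]
and therefore $|y_j-y_1|\leq\frac32|\xi(-T)|$. The right side is bounded because the $z_j$ are bounded. This is a contradiction, so $d(s)\to\infty$.

For large $s$, the whole path satisfies $H\geq C_0|x|^{-\beta}$. Then $|x_{se}(t)|^2$ is uniformly convex by \eqref{Virial} below. We apply Lemma \ref{Lem1}(i) in both time directions at its minimum point $t_s$.
\end{proof}

\begin{proposition}\label{Prop}
Let $n\geq2$ and $\beta>1/2$. Suppose that $F\in C^1(\R^n)$ is not radial and that $F(w^+)=F(w^-)$ on $\U$. Then $V\equiv0$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the open set of $w$ for which $w$ and $\nabla F(w)$ are linearly independent. It is nonempty, since otherwise $F$ would be constant on spheres. The open set
\[
\mathcal V:=\{z\in\U^-: w^-(z)\in\Gamma\}
\]
is also nonempty. Indeed, by Lemma \ref{Lem1}(i) it contains $(-Rw,w)$ for $w\in\Gamma$ and $R$ large.

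\emph{Step 1: $\mathcal V\subset\U^+$ and $w^+=w^-$ on $\mathcal V$.} Differentiating the hypothesis gives
\begin{equation}\label{XX}
X^-_{\nabla F(w^-)}=X^+_{\nabla F(w^+)}\quad\text{on }\U.
\end{equation}
Let $z\in\mathcal V$, $w=w^-(z)$, $e=\nabla F(w)$ and $z(s)=T^-_{se}z$. By Lemma \ref{Lem3}, the open set $\{s: z(s)\in\U^+\}$ has a component $I$ containing all large $s$. On $I$, \eqref{XX} shows that $z'(s)=X^+_{\nabla F(w^+)}(z(s))$. By Lemma \ref{Lem2}(i) and (iii), $dw^+$ annihilates this vector, so $w^+(z(s))$ is constant on $I$. By \eqref{FarEst} it tends to $w$ as $s\to\infty$, so it equals $w$.

Thus $z'(s)=X_e^+(z(s))$ on $I$. Consequently $\partial_sx_{se}(t)\to e$ as $t\to+\infty$, locally uniformly in $s\in I$. Integrating in $s$ and using the uniqueness in Lemma \ref{Lem2}(ii), we obtain
\[
z(s)=T^+_{(s-s_0)e}z(s_0)\qquad(s,s_0\in I).
\]
The right side is continuous and lies in $\U^+$ for every real $s$. Hence $I$ has no finite endpoint, and we may take $s=0$.

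\emph{Step 2: the kinetic energy identity.} Since $\mathcal V$ is open, Step 1 gives $X_e^+=X_e^-$ on $\mathcal V$ for every $e\in\R^n$. Fix $z\in\mathcal V$ and $w=w^-(z)$. The whole beam of $z$ lies in $\mathcal V$. So $\eta:=e\cdot\nabla_yx_y$ satisfies
\begin{equation}\label{NoDelay}
\eta(t)\to e\quad\text{both as }t\to-\infty\text{ and as }t\to+\infty,
\end{equation}
locally uniformly in $y$. Differentiating Bernoulli's law $\frac12|v_y|^2+V(x_y)=\frac12|w|^2$ in $y$, we find $v_y\cdot\dot\eta=\dot v_y\cdot\eta$. Therefore
\begin{equation}\label{Ident}
e\cdot\nabla_y|v_y-w|^2=2(v_y-w)\cdot\dot\eta=\frac{d}{dt}\big[(v_y-2w)\cdot\eta\big].
\end{equation}
The integral
\[
K(y):=\int_\R|v_y(t)-w|^2\,dt
\]
is finite, because $|v_y-w|=O(|t|^{-\beta})$ at both ends and $\beta>1/2$. Integrate \eqref{Ident} over $|t|\leq\tau$ and along the segment from $0$ to $e$ in the variable $y$. By \eqref{NoDelay}, the bracket tends to $-w\cdot e$ at both ends. Letting $\tau\to\infty$, we get $K(e)=K(0)$ for all $e$.

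\emph{Step 3: conclusion.} For $e$ independent of $w$, \eqref{FarEst} gives $K(se)\leq Cd(s)^{1-2\beta}\to0$. Hence $K\equiv0$. Every particle of the beam then has constant velocity $w$, so $x_y(t)=x(t)+y$ and $\nabla V(x(t)+y)=0$ for all $y$. Since $V$ decays, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Consider a species whose background $F$ is not radial. Under \eqref{Far}, letting $t\to\pm\infty$ in $f(z)=f(\Phi_tz)$ gives $f=F(w^\pm)$ on $\U^\pm$.

Suppose instead that $f-F\in L^p$, and let $A\subset\U^\pm$ be compact. By Lemma \ref{Lem1}(ii), the sets $\Phi_{\pm jT}A$, $j\in\mathbb N$, are disjoint if $T$ is large. Hence
\[
\int_A|f(z)-F(v(\pm jT))|^p\,dz=\int_{\Phi_{\pm jT}A}|f-F|^p\,dz\to0,
\]
and $f=F(w^\pm)$ almost everywhere on $\U^\pm$.

In either case $F(w^+)=F(w^-)$ on $\U$, by continuity. Proposition \ref{Prop} gives $\phi\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}

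Set $\psi=-\kappa_1\phi$ and $H_\alpha=\frac12|v|^2+\kappa_\alpha\phi$. We look for a radial $\psi>0$ and take
\[
f_1=\mu_1(H_1)-\frac{g}{q_1\kappa_1},\qquad f_\alpha=\mu_\alpha(H_\alpha)\quad(\alpha\neq1),
\]
where $g$ is a compactly supported first integral of the first species. The Poisson equation becomes
\begin{equation}\label{Rad}
\psi''+\frac{n-1}r\psi'=Q(\psi)-\int_{\R^n}g\,dv,\qquad Q(\psi):=\kappa_1\cR(-\psi/\kappa_1).
\end{equation}
Here $Q(0)=0$ and $Q'(0)=-\cR'(0)=:k^2$ with $k>0$. We only use values of $\psi$ so small that $k^2/2\leq Q'\leq2k^2$. A hat denotes the primitive vanishing at $0$.

There are three parameters: an amplitude $a$, a radius $R$, and $\theta\in[-1,1]$. We take $a$ small first and then $R$ large. Constants $C$ are independent of all three.

\begin{proof}[Proof of Theorem \ref{Thm2}]
\emph{Step 1: a planar hole.} Put $\gamma_a(I)=\sqrt a\,(-I/a-2)_+^2$ and
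\[
G(\psi):=\int_\R\gamma_a\big(\tfrac12\nu^2-\psi\big)\,d\nu=c_0\,a\,(\psi/a-2)_+^{5/2},
\]
where $c_0>0$ is an absolute constant. Let $\psi_0(\tau)$ solve
\[
\psi_0''=Q(\psi_0)-G(\psi_0),\qquad\psi_0(0)=a,\quad\psi_0'(0)=\big(2\widehat Q(a)\big)^{1/2}.
\]
As $a\to0$, $\psi_0/a$ converges locally in $C^1$ to the solution of $p''=k^2p-c_0(p-2)_+^{5/2}$ with $p(0)=1$, $p'(0)=k$. This solution rises to a simple turning point and returns to $1$ with slope $-k$. So for small $a$ there is $L\leq C$ with $\psi_0(L)=a$, $\psi_0'(L)=-\psi_0'(0)$, and $a\leq\psi_0\leq Ca$, $|\psi_0'|\leq Ca$ on $[0,L]$. In particular,
\begin{equation}\label{Planar}
\int_0^LG(\psi_0)\,d\tau=2\psi_0'(0)+\int_0^LQ(\psi_0)\,d\tau\geq ka,\qquad\int_0^L\big(\psi_0'^2+\widehat G(\psi_0)\big)\,d\tau\leq Ca^2.
\end{equation}
We will track the quantity $W:=\frac12\psi'^2-\widehat Q(\psi)+\widehat G(\psi)$.

\emph{Step 2: the interior.} For $0<\sigma<a$, solve \eqref{Rad} with $g=0$, $\psi(0)=\sigma$ and $\psi'(0)=0$. From $r^{n-1}\psi'=\int_0^rs^{n-1}Q(\psi)\,ds$ we see that $\psi$ increases and that
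\[
Q(\sigma)\leq n\psi'/r\leq Q(\psi).
\]
The upper bound shows that $\psi'/r$ is nondecreasing. The lower bound shows that $\psi$ reaches $a$ at a finite radius $R$, and that $\sigma\leq Ca/R^2$. On $[0,R]$ we have $W'=-(n-1)\psi'^2/r$ and $W(0)<0$. Hence $\psi'\leq C\psi$, and $R\to\infty$ as $\sigma\to0$. For large $R$,
\begin{equation}\label{Win}
0\geq W(R)\geq-\widehat Q(\sigma)-(n-1)\frac{\psi'(R)}R\,a\geq-\frac{Ca^2}R.
\end{equation}

\emph{Step 3: the shell.} Choose a compact interval $J\subset(0,\infty)$ on which $\mu_1>0$. Choose smooth radial functions $h_0,h_1$ on $\R^{n-1}$, supported in $\{|\ell|^2/2\in J\}$, such that $h_\theta=h_0+\theta h_1$ satisfies
\[
\int h_\theta\,d\ell=1,\qquad\int|\ell|^2h_\theta\,d\ell=\theta.
\]
These functions may change sign. Let $v_r$ and $v_\perp$ be the radial and tangential parts of $v$, and put $\ell=rv_\perp/R$. Then $|\ell|=|x\wedge v|/R$ and
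\[
I:=H_1-\tfrac12|\ell|^2=\tfrac12v_r^2-\psi-\tfrac12|\ell|^2(1-R^2/r^2)
\]
are first integrals. Define $g=\gamma_a(I)h_\theta(\ell)$ for $R\leq r\leq R+L$, and $g=0$ elsewhere. Writing $r=R+\tau$, we have in the shell
\begin{align*}
\int g\,dv&=\Big(\frac Rr\Big)^{n-1}\int h_\theta(\ell)\,G\big(\psi+\tfrac12|\ell|^2(1-R^2/r^2)\big)\,d\ell\\
&=G(\psi)+\frac\tau R\big(\theta G'(\psi)-(n-1)G(\psi)\big)+O(R^{-2}),
\end{align*}
for fixed $a$ and bounded $\psi$. Thus \eqref{Rad} is an ordinary differential equation, and we use it to continue $\psi$. By \eqref{Win}, $\psi(R+\cdot)\to\psi_0$ in $C^1[0,L]$ as $R\to\infty$, uniformly in $\theta$.

Near the two boundary spheres we have $\psi\leq3a/2$. So for large $R$, $I>-2a$ there whenever $h_\theta(\ell)\neq0$, and $g$ vanishes there. Hence $g$ is a compactly supported $C^1$ first integral. On its support $-Ca\leq I\leq-2a$, so $|g|\leq C\sqrt a$ and $H_1$ is within $Ca$ of $J$. Therefore $f_1\geq0$ for small $a$.

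In the shell, $W'=-(n-1)\psi'^2/r-\big(\int g\,dv-G(\psi)\big)\psi'$. We insert the expansion, let $R\to\infty$ and integrate by parts in $\tau$. Since $G(a)=\widehat G(a)=0$, this gives
\begin{equation}\label{Wshell}
R\big(W(R+L)-W(R)\big)\to\theta\int_0^LG(\psi_0)\,d\tau-(n-1)\int_0^L\big(\psi_0'^2+\widehat G(\psi_0)\big)\,d\tau.
\end{equation}

\emph{Step 4: the exterior.} Continue $\psi$ with $g=0$. Let $(R+L,r_1)$ be the maximal interval on which $\psi>0>\psi'$. On this interval $\psi''>0$, so $|\psi'|\leq Ca$, and $W=\frac12\psi'^2-\widehat Q(\psi)$ decreases by at most
\[
\frac{n-1}R\sup|\psi'|\int|\psi'|\,dr\leq\frac{Ca^2}R.
\]
Together with \eqref{Planar}, \eqref{Win} and \eqref{Wshell}, this shows that for small $a$ and large $R$,
\begin{equation}\label{Sign}
\pm RW(r_1)\geq ka-Ca^2>0\quad\text{when }\theta=\pm1.
\end{equation}
Here $W(r_1)$ is a limit if $r_1=\infty$. Since $\psi$ and $\psi'$ cannot vanish together, exactly one of the following holds:
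\begin{enumerate}
\item[(a)] $r_1<\infty$ and $\psi(r_1)=0>\psi'(r_1)$, so $W(r_1)>0$;
\item[(b)] $r_1<\infty$ and $\psi'(r_1)=0<\psi''(r_1)$, so $W(r_1)<0$;
\item[(c)] $r_1=\infty$, so $\psi,\psi'\to0$ by convexity and \eqref{Rad}, and $W(r_1)=0$.
\end{enumerate}
Conditions (a) and (b) are open in $\theta$. By \eqref{Sign} they hold at $\theta=1$ and $\theta=-1$, respectively. So (c) holds for some $\theta\in(-1,1)$.

For this $\theta$ we have $W\geq0$ outside the shell, whence $\psi'\leq-k\psi/\sqrt2$. Thus $\psi$ decays exponentially. So does $\psi'$, by convexity, and so does $\psi''$, by \eqref{Rad}. Conditions \eqref{Far} and \eqref{Decay} follow, and $0<\psi\leq Ca$.
\end{proof}

\section{Nonexistence of waves with a wake}

Condition \eqref{Far} requires the plasma behind the wave to return to its original state. It is physically more natural to prescribe only the particles that approach the wave:
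\begin{equation}\label{In}
f_\alpha(x,v)-F_\alpha(v)\to0\quad\text{as }|x|\to\infty\text{ with }x\cdot v\leq0,\text{ locally uniformly in }v\neq0.
\end{equation}

\begin{theorem}\label{Thm3}
Let $n\geq2$, $c\neq0$ and $F_\alpha(v)=\mu_\alpha(|v+c|^2/2)$, where the $\mu_\alpha$ are nonincreasing profiles with $\cR(0)=0$. If a solution of \eqref{VPS} satisfies \eqref{In}, and \eqref{Decay} with $\beta>(n-1)/2$, then $\phi\equiv0$.
\end{theorem}

As in \cite{BK}, we combine a cut-off conservation law with neutrality and with the sign of a convex potential. The potential is the free energy of Gardner \cite{Ga}. Physically, a wake exerts a drag (compare \cite{HW}), whereas the net force on a self-consistent wave is zero.

\begin{proof}
Fix a species and use the notation of Section 2. By \eqref{In}, $f=F(w^-)$ on $\U^-$. Introduce the laboratory energies
\[
\varepsilon:=\tfrac12|v+c|^2+V=H+c\cdot v+\tfrac12|c|^2,\qquad\varepsilon^\pm:=\tfrac12|w^\pm+c|^2,
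\]
so that $\varepsilon-\varepsilon^-=c\cdot(v-w^-)$. Let $M(s)=\int_s^\infty\mu$ and
\[
D(s,s'):=M(s)-M(s')+\mu(s')(s-s')=\int_{s'}^s\big(\mu(s')-\mu(\sigma)\big)\,d\sigma.
\]
Then $D\geq0$, and $D(s,s')=0$ only if $\mu(s)=\mu(s')$. Define
\[
\cE:=\begin{cases}D(\varepsilon,\varepsilon^-)&\text{on }\U^-,\\ M(\varepsilon)-M(H+\frac12|c|^2)+f\,c\cdot v&\text{elsewhere}.\end{cases}
\]
In both cases $\cE-M(\varepsilon)-f\,c\cdot v$ is constant along characteristics. Hence
\begin{equation}\label{Transport}
\frac d{dt}\cE(\Phi_tz)=\big(\mu(\varepsilon)-f\big)\,c\cdot\nabla V.
\end{equation}
Since $\{H\geq C_0\}\subset\U^-$, both $f$ and $\cE$ are bounded and decay rapidly in $v$, uniformly in $x$.

Let $\chi_R(x)=\chi(|x|/R)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The flow preserves measure, so the derivative of $\cE\chi_R$ along it has integral zero. We multiply by $m_\alpha$, sum over the species, and use \eqref{Transport}, the Poisson equation and \eqref{R}:
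\[
\sum_\alpha m_\alpha\iint\cE_\alpha\,v\cdot\nabla\chi_R\,dv\,dx=\int\big(-\Delta\phi-\cR(\phi)\big)(c\cdot\nabla\phi)\chi_R\,dx.
\]
The factor multiplying $\chi_R$ on the right is the divergence of
\[
\tfrac12|\nabla\phi|^2c-(c\cdot\nabla\phi)\nabla\phi-\widehat\cR(\phi)c,
\]
and $\widehat\cR(\phi)=O(\phi^2)$ by neutrality. So the right side is $O(R^{n-1-2\beta})$.

On the left we have $R\leq|x|\leq2R$ and $\int|\nabla\chi_R|\,dx\leq CR^{n-1}$. We split the integral into three parts.

\emph{Slow particles: $H<C_0R^{-\beta}$.} Here $|v|\leq CR^{-\beta/2}$, and $|w^-|\leq CR^{-\beta/2}$ where it is defined. Thus $|\cE|\leq CR^{-\beta/2}$. The contribution is $O(R^{n-1-(n+2)\beta/2})$, which is $O(R^{n-1-2\beta})$ since $n\geq2$.

\emph{Incoming particles: $H\geq C_0R^{-\beta}$ and $x\cdot v\leq0$.} Lemma \ref{Lem1}(i) applies, and $|v|^2\leq3H$. Hence $|v-w^-|\leq CR^{-\beta}/|v|$ and $\cE\leq CR^{-2\beta}|v|^{-2}\langle v\rangle^{-n}$. Since $|v|^{-1}\langle v\rangle^{-n}$ is integrable, the contribution is again $O(R^{n-1-2\beta})$.

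\emph{Outgoing particles: $H\geq C_0R^{-\beta}$ and $x\cdot v>0$.} These points lie in $\U^+$, so almost all of them lie in $\U^-$. There $\cE\geq0$ and $v\cdot\nabla\chi_R\leq0$.

Let $g_R$ equal $\cE|v\cdot\nabla\chi_R|$ at the outgoing points of $\U^-$, and zero elsewhere. Since $2\beta>n-1$, we have shown for each species that
\begin{equation}\label{Out}
\iint g_R\,dv\,dx\to0\quad\text{as }R\to\infty.
\end{equation}

Suppose that $D(\varepsilon^+,\varepsilon^-)>0$ somewhere in $\U$. By Lemma \ref{Lem1}(ii), there are a closed ball $A\subset\U$ and $\delta,T>0$ such that for $z\in A$ and $t\geq T$,
\[
\cE(\Phi_tz)\geq\delta,\qquad x(t)\cdot v(t)>0,\qquad\Phi_tz\notin A.
\]
For large $R$, $\chi_R(x(t))$ falls from $1$ to $0$ during $t\geq T$, and so $\int_0^\infty g_R(\Phi_tz)\,dt\geq\delta$. No trajectory spends more than time $T$ in $A$. By Fubini's theorem and preservation of measure,
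\[
\delta|A|\leq\int_A\int_0^\infty g_R(\Phi_tz)\,dt\,dz\leq T\iint g_R\,dv\,dx,
\]
which contradicts \eqref{Out}. Hence $F(w^+)=F(w^-)$ on $\U$. Finally, $F$ is not radial, because $\nabla F=\mu'(|v+c|^2/2)(v+c)$ and $c\neq0$. Proposition \ref{Prop} gives $\phi\equiv0$.
\end{proof}

\section{Nonexistence in a magnetic field}

Let $n=3$ and add a uniform magnetic field $B=B_0e_3$. In the frame of the wave the characteristics become
\begin{equation}\label{Mag}
\dot x=v,\qquad\dot v=\kappa\big(-\nabla\phi+(v+c)\times B\big).
\end{equation}
The next theorem shows that the moving holes of the infinite-field model have no exact counterpart satisfying \eqref{Far} in a Maxwellian plasma at finite field.

\begin{theorem}\label{Thm4}
Let $B_0\in\R$ and $c\in\R^3\setminus\{0\}$, and let $\phi\in C^2$ satisfy the bounds in \eqref{Decay} with some $\beta>0$. Suppose that one species has a distribution $f$ that is constant along \eqref{Mag} and satisfies \eqref{Far} with $F(v)=\mu(|v+c|^2/2)$. If $\mu$ is continuous and strictly decreasing for large arguments, then $\phi\equiv0$.
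\end{theorem}

The proof uses the classical fact that fast particles measure the X-ray transform of the force; see \cite{No}.

\begin{proof}
Fix $x_0\in\R^3$ and a unit vector $\omega$ with $\omega_3\neq0$. Solve \eqref{Mag} with $x(0)=x_0$ and $v(0)=\lambda\omega$. The magnetic force does not change $v_3$. On a time interval where $|v_3|\geq\lambda|\omega_3|/2$, we have
\[
\int|\nabla\phi(x(t))|\,dt\leq\frac C{\lambda|\omega_3|}\int_\R\langle x_3\rangle^{-1-\beta}\,dx_3.
\]
So for large $\lambda$ this lower bound on $|v_3|$ persists for all time, and the particle escapes in both directions.

The magnetic force does not change $|v+c|$ either. Thus $|v+c|=\lambda+O(1)$, and $\frac12|v+c|^2$ has limits $\varepsilon^\pm$ as $t\to\pm\infty$. By \eqref{Far}, $\mu(\varepsilon^+)=\mu(\varepsilon^-)$, so $\varepsilon^+=\varepsilon^-$ for large $\lambda$. Put $g=c\cdot\nabla\phi$. Since
\[
\frac d{dt}\big(\tfrac12|v+c|^2+\kappa\phi\big)=-\kappa g(x(t)),
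\]
we obtain $\int_\R g(x(s/\lambda))\,ds=0$.

The path $s\mapsto x(s/\lambda)$ has second derivative $O(1/\lambda)$, so it converges to $x_0+s\omega$ as $\lambda\to\infty$. The integrand is bounded by $C\langle s\rangle^{-1-\beta}$, uniformly in $\lambda$. Hence $\int_\R g(x_0+s\omega)\,ds=0$. Averaging over $\omega$ gives $g*|x|^{-2}=0$.

Every Schwartz function whose Fourier transform vanishes near $0$ is the convolution of $|x|^{-2}$ with another such function. So $g$ annihilates all of them, and it is a polynomial. Since it decays, $g=0$. Thus $\phi$ is constant along lines parallel to $c$, and it vanishes.
\end{proof}

\section{Appendix}

We give the proofs for the upper sign. The lower sign follows by time reversal.

\subsection{Proof of Lemma \ref{Lem1}}
We have
\begin{equation}\label{Virial}
\frac{d^2}{dt^2}|x|^2=4H-4V-2x\cdot\nabla V\geq4H-2C_0\langle x\rangle^{-\beta}.
\end{equation}
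Under the hypotheses of (i), the right side exceeds $2H$ as long as $|x(t)|\geq R$. By continuity $|x(t)|$ increases for all $t\geq0$, and $|x(t)|^2\geq|x|^2+Ht^2$. Integrating $|\dot v|\leq C|x(t)|^{-1-\beta}$ proves the rest of (i).

A trajectory in $\U^+$ satisfies the hypotheses of (i) with strict inequalities at some time, and then so do its neighbors. This gives openness and the uniform statements. If $H\geq C_0$, the right side of \eqref{Virial} is at least $2H$ everywhere, so $z\in\U$.

Finally, let $A_j=\{z:|\Phi_tz|\leq j\text{ for all }t\leq0\}$. For $m\in\mathbb N$, the set $\Phi_{-m}A_j$ is contained in $A_j$ and has the same finite measure. So almost every point of $A_j$ has a bounded future. Since $\U^+\setminus\U^-\subset\bigcup_jA_j$, this set is null. \qed

\subsection{Proof of Lemma \ref{Lem2}}
For $t\geq0$ we have $|\nabla^2V(x(t))|\leq C\langle t\rangle^{-2-\beta}$, locally uniformly in $z\in\U^+$. Apply Gronwall's inequality to $|\zeta(t)|/\langle t\rangle$. For a Jacobi field with data of size one, this gives $|\zeta|\leq C\langle t\rangle$, and then $|\ddot\zeta|\leq C\langle t\rangle^{-1-\beta}$. So $v(t)$ converges to $w^+$ locally in $C^1$ as a function of $z$. This proves (i).

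For (ii), let $|y|\leq\rho$. The difference $\xi=x_y-x$ is bounded and converges, so it must solve
\[
\xi(t)=y-\int_t^\infty(s-t)\big(\nabla V(x(s)+\xi(s))-\nabla V(x(s))\big)\,ds.
\]
For large $T$, the right side is a contraction on the ball of radius $\rho+1$ in $C_b([T,\infty))$, with constant $O(T^{-\beta})$. This gives existence and uniqueness, and also $\dot\xi\to0$. The two group properties follow from uniqueness, since $x(t+s)-x(t)\to sw^+$.

By dominated convergence, the right side is a $C^1$ function of $(y,\xi)$. So the fixed point is $C^1$ in $y$. Its derivative $\eta$ in the direction $e$ is a bounded Jacobi field along $x_y$, and
\[
\eta(t)=e-\int_t^\infty(s-t)\nabla^2V(x_y(s))\eta(s)\,ds.
\]
Hence $|\eta-e|+t|\dot\eta|\leq C|e|t^{-\beta}$ for large $t$, locally uniformly in the initial point. For any other Jacobi field $\zeta$, the Wronskian $\eta\cdot\dot\zeta-\dot\eta\cdot\zeta$ is constant. Letting $t\to\infty$ and using (i), we find
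\[
\eta(0)\cdot\dot\zeta(0)-\dot\eta(0)\cdot\zeta(0)=e\cdot dw^+[\zeta(0),\dot\zeta(0)].
\]
As the data of $\zeta$ are arbitrary, $(\eta(0),\dot\eta(0))=X_e^+$. This proves (iii). \qed

\end{document}
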